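\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\Pd}{P_{\rm det}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Critical laws of periodic conditional measurements on infinite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walker that is probed periodically at one site undergoes a transition in its total detection probability at a critical period $\tau_c$. The transition has been described as a discontinuity on the basis of numerical results, and a recent photonic experiment linked it to a family of near-dark modes. Here, we derive its critical behavior in every dimension, for any finite-range band with a single nondegenerate maximum and minimum. The detection probability is always continuous at $\tau_c$. In one dimension it has a one-sided square-root singularity, whose leading term is exactly the weight of the initial state on one localized near-dark mode. For the uniform chain, $\tau_c$ is therefore not an optimal period at any odd distance $\xi$ from the detector. At large odd $\xi$, a peak of height $1/(e\xi)$ lies at $\tau_c[1-1/(8\xi^2)]$. We also prove the conjectured large-distance limit for all periods, and obtain the singularities in two and more dimensions with explicit amplitudes. These results fix how band edges and dimension determine the transition.
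\end{abstract}
\maketitle

\section{Introduction}

A measurement that fails to find a particle still changes its state. When such measurements are repeated with period $\tau$, the surviving amplitude evolves under $\G=(1-P)U$, where $U=e^{-iH\tau}$ and $P$ projects onto the measured state. This operator determines the probability $F_n$ of a first detection at step $n$ and the total detection probability $\Pd=\sum_nF_n$ \cite{Krovi,Grunbaum,Dhar,Friedman}. Finite systems are well understood. Their undetected weight lies in dark modes \cite{Dark}, and a near-dark mode appears whenever two eigenphases of $U$ approach each other \cite{Yin,Liu}.

On an infinite lattice, the eigenphases fill an arc whose ends meet at $\tau_c=2\pi/W$, where $W$ is the bandwidth. Thiel, Barkai and Kessler discovered a transition of $\Pd$ at this period on the uniform chain \cite{Thiel}. From numerical curves and a diverging tail amplitude, they concluded that $\Pd$ is discontinuous at $\tau_c$ and its multiples when the initial distance $\xi$ is odd. They also conjectured that $\Pd$ has a limit as $\xi\to\infty$ for $\tau>\tau_c$. Later work obtained the large-$n$ tail of $F_n$ at fixed $\tau$ in any dimension \cite{Spectral} and for long-range hopping \cite{Roy}, and found a transition at $\tau_c$ with two detectors \cite{Singh}.

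Chen \textit{et al.} recently observed the turnover of $\Pd$ on a photonic chip, at $\xi=3$ \cite{Chen}. They placed the maximum at $\tau_c$ and attributed the transition to a group of near-dark modes, seen by diagonalizing a finite chain. They proposed higher-dimensional lattices as a next step. To our knowledge, the form of the singularity has not been derived in any dimension, even on the chain. The difficulty is that the tail expansions of $F_n$ at fixed $\tau$ give no control of the sum as the two band edges collide.

Here, we control this collision and obtain the critical laws. In one dimension, the singularity is a square root produced by a single localized eigenmode of $\G$. This corrects both the reported discontinuity and the identification of $\tau_c$ with the optimal period. We then prove the large-distance conjecture and extend the analysis to all dimensions. We take the generating function from Refs.~\cite{Grunbaum,Friedman}, the idea of expanding it at band edges from Refs.~\cite{Thiel,Spectral}, and the use of winding numbers from Ref.~\cite{Grunbaum}. All results are analytical, and the proofs are given in Methods.

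\section{Spectral modes and detection statistics on an infinite lattice}

Let $H$ be a translation-invariant Hamiltonian on $\mathbb Z^d$ with finite-range hopping and dispersion $E(k)$. We assume that $E$ attains its maximum only at $k_+$ and its minimum only at $k_-$, with nondegenerate Hessians. We shift the energy so that $E(k_\pm)=\pm W/2$, and define the edge masses $m_\pm=|\det E''(k_\pm)|^{-1/d}$. The measured state is the site $|0\rangle$. The initial state $|\psi\rangle$ is normalized and has finite support, and its band-edge amplitudes are
\begin{equation}
a_\pm=\hat\psi(k_\pm),\qquad \hat\psi(k)=\sum_x\psi(x)e^{-ik\cdot x}.
\end{equation}
The distance from the transition is measured by
\begin{equation}
\delta=\pi-W\tau/2=\pi\epsilon,\qquad \epsilon=1-\tau/\tau_c .
\end{equation}
For $\delta>0$, the spectrum of $U$ has a gap of angular width $2\delta$ around $-1$.

The detection amplitudes $\varphi_n=\langle0|U\G^{n-1}|\psi\rangle$, with $F_n=|\varphi_n|^2$, have the generating function \cite{Grunbaum,Friedman}
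\begin{equation}
\begin{gathered}
\varphi(z)=\sum_{n\ge1}\varphi_nz^n=\frac{N(z)}{g(z)},\\
g=\langle0|\frac{1}{1-zU}|0\rangle,\qquad N=\langle0|\frac{zU}{1-zU}|\psi\rangle .
\end{gathered}
\end{equation}
Since $\varphi(0)=0$, Parseval's identity gives, for any constant $\alpha$,
\begin{equation}\label{eq:parseval}
\Pd=\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\varphi(e^{i\theta})-\alpha|^2-|\alpha|^2 .
\end{equation}
Boundary values are taken from inside the unit disk. The spectral theorem gives
\begin{equation}\label{eq:Reg}
\Re g=\tfrac12+\tfrac12(1-|z|^2)\,\|(1-zU)^{-1}|0\rangle\|^2 ,
\end{equation}
so $|g|\ge1/2$ in the disk and on its boundary.

The same function determines the modes of $\G$. An eigenvector with $|\mu|=1$ would be an eigenvector of $U$, and $U$ has none. For $0<|\mu|<1$, the equation $\G|\chi\rangle=\mu|\chi\rangle$ says that $(U-\mu)|\chi\rangle\propto|0\rangle$ and $\langle0|\chi\rangle=0$. As in finite systems \cite{Liu}, the eigenvalues are therefore given by $g(1/\mu)=0$. By Eq.~\eqref{eq:Reg}, the normalized eigenvector is
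\begin{equation}\label{eq:chi}
|\chi\rangle=\sqrt{|\mu|^{-2}-1}\;(1-U/\mu)^{-1}|0\rangle .
\end{equation}
We call it a bound mode. It is eventually detected with certainty, however close $|\mu|$ is to one. Because $\Pd(\psi)=\|\psi\|^2-\lim_n\|\G^n\psi\|^2$ and $\G^n\chi\to0$,
\begin{equation}\label{eq:split}
\Pd(\psi)=|\langle\chi|\psi\rangle|^2+\Pd(\psi_\perp),
\end{equation}
where $\psi_\perp$ is the component of $\psi$ orthogonal to $\chi$.

\section{A near-dark bound mode and the transition in one dimension}

In this section, we show that the first term of Eq.~\eqref{eq:split} carries the leading singularity.

\textit{General bands---}Define the reduced mass and, for $\delta>0$, a velocity,
\begin{equation}
m_r=\frac{m_+m_-}{m_++m_-},\qquad v=\sqrt{\frac{4\delta}{\tau_c(m_++m_-)}} .
\end{equation}

\begin{theorem}\label{th1}
Let $d=1$ and let $|\delta|$ be small. In a fixed neighborhood of $-1$, $\G$ has no eigenvalue for $\delta\le0$ and exactly one, $\mu_*$, for $\delta>0$. Its eigenvector is exponentially localized, with inverse lengths $m_\pm v\,[1+o(1)]$, and
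\begin{align}
-\ln|\mu_*|&=\tfrac12\tau_c^2m_rv^3+O(\delta^2),\label{eq:rate}\\
|\langle\chi|\psi\rangle|^2&=m_rv\,|a_+-a_-|^2+O(\delta).\label{eq:weight}
\end{align}
The total detection probability satisfies
\begin{equation}\label{eq:main}
\Pd(\tau)-\Pd(\tau_c)=
\begin{cases}
m_rv\,|a_+-a_-|^2+O(\delta),&\delta>0,\\
O(|\delta|),&\delta<0 .
\end{cases}
\end{equation}
\end{theorem}

The mode combines the two band edges with opposite signs, so that it vanishes on the measured site. As the gap closes, its lifetime grows as $\delta^{-3/2}$ and its size as $\delta^{-1/2}$. Its overlap with a localized initial state consequently vanishes as $\delta^{1/2}$. This dilution is why $\Pd$ has no jump, unlike in finite systems, where the near-dark mode cannot spread. By Eqs.~\eqref{eq:split}, \eqref{eq:weight} and \eqref{eq:main}, the rest of the state contributes only $O(\delta)$ to the change in $\Pd$.

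\textit{Uniform chain---}For the lattice of Refs.~\cite{Thiel,Chen}, $E(k)=-2\gamma\cos k$ and $\tau_c=\pi/2\gamma$. We take $|\psi\rangle=|\xi\rangle$ with $\xi\ge1$, so that $a_-=1$ and $a_+=(-1)^\xi$. Let $\nu_\xi=1$ for odd $\xi$ and $\nu_\xi=0$ for even $\xi$. Here the bound mode can be followed over its whole range, and all higher resonances can be treated.

\begin{theorem}\label{th2}
(a) For $\gamma\tau<1$, $\G$ has no nonzero eigenvalue. For $1<\gamma\tau<\pi/2$, it has exactly one, which is real. The only exception is the zero $2\gamma\tau\simeq2.405$ of the Bessel function $J_0$, where this eigenvalue passes through the origin.

(b) For each integer $l\ge1$, as $\epsilon_l=1-\tau/(l\tau_c)\to0$,
\begin{equation}\label{eq:res}
\begin{gathered}
\Pd(\tau)-\Pd(l\tau_c)=\frac{\nu_\xi}{\beta_l}\sqrt{2\max(\epsilon_l,0)}+O(|\epsilon_l|),\\
\beta_l=\frac12+\frac1{2\pi}\sum_{j=1}^{l-1}\frac1{\sqrt{j(l-j)}} .
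\end{gathered}
\end{equation}
\end{theorem}

Just below $\tau_c$, $\Pd$ thus exceeds its critical value by $\sqrt{8\epsilon}+O(\epsilon)$ for every odd $\xi$. In particular, $\tau_c$ is not even a local maximum at $\xi=3$.

\textit{Large distances---}The square-root growth ends when the mode becomes too narrow to reach the initial site. Write $s=2\gamma\tau$.

\begin{theorem}\label{th3}
(a) For every $\tau>0$, the limit $P_\infty(\tau)=\lim_{\xi\to\infty}\Pd$ exists and equals
\begin{equation}\label{eq:master}
P_\infty(\tau)=\frac1{2\pi}\int_{-s}^{s}\frac{d\omega}{(s^2-\omega^2)\,|g(e^{i\omega})|^2}\le\frac14 .
\end{equation}
(b) For small $\epsilon>0$ and $\kappa=\sqrt{2\epsilon}$, uniformly in $\xi\ge1$,
\begin{equation}\label{eq:scaling}
\Pd(\tau)-\Pd(\tau_c)=2\nu_\xi\kappa e^{-2\kappa\xi}+O\!\left(\epsilon\ln\tfrac1\epsilon+\xi^{-2}\right).
\end{equation}
\end{theorem}

Part (a) proves the conjecture of Ref.~\cite{Thiel} and identifies the limiting curve. In part (b), the error is $o(1/\xi)$ throughout the window $0\le\epsilon\le\xi^{-3/2}$. For large odd $\xi$, the maximum in this window therefore occurs at $\kappa\xi\to1/2$, that is,
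\begin{equation}\label{eq:peak}
1-\frac{\tau_{\rm peak}}{\tau_c}\sim\frac1{8\xi^2},\qquad
\Pd(\tau_{\rm peak})-\Pd(\tau_c)\sim\frac1{e\xi}.
\end{equation}
On a coarser grid of periods, such a peak resembles a jump that shrinks with $\xi$, which is the behavior reported in Ref.~\cite{Thiel}.

\section{Detection statistics in higher dimensions}

For $d\ge2$, the band-edge singularities of $g$ are weaker and the critical law changes. Let
\begin{equation}
A_\pm=\left(\frac{m_\pm}{2\pi\tau_c}\right)^{d/2}.
\end{equation}
We regard $\Pd$ as a function of $\delta$. The second difference $\Delta(\delta)=\Pd(\delta)+\Pd(-\delta)-2\Pd(0)$ would be $O(\delta^2)$ if $\Pd$ were smooth.

\begin{theorem}\label{th4}
For every $d\ge2$, $\Pd$ is continuous at $\tau_c$.

(a) Let $d=2$ and $a_+\ne a_-$. As $\delta\to0^+$,
\begin{equation}\label{eq:2d}
\frac{\Delta(\delta)}{|a_+-a_-|^2}\sim
\begin{cases}
K\,\delta\ln^2\delta,&m_+=m_-,\\[1mm]
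\dfrac{4\pi m_+^2m_-^2}{(m_+-m_-)^4}\,\dfrac{\delta}{\ln^2\delta},&m_+\ne m_-,
\end{cases}
\end{equation}
where $K>0$ is given by Eq.~\eqref{eq:K}.

(b) Let $d\ge3$. Denote by $g_c$ and $\varphi_c$ the values at $z=-1$, $\tau=\tau_c$, and put $Z=(a_+-\varphi_c)(a_--\varphi_c)^*$. Up to a polynomial in $\delta$ of degree at most $d-1$ and an error $O(|\delta|^{d-3/4})$, $\Pd$ equals
\begin{equation}\label{eq:3d}
\frac{(-2)^dA_+A_-}{(d-1)!\,|g_c|^2}\,\delta^{d-1}
\left[\frac\pi2\Re Z\,\sgn\delta-\Im Z\,\ln|\delta|\right].
\end{equation}
\end{theorem}

The square lattice has $m_+=m_-$. For a walker starting on the sublattice opposite to the detector, $\Pd$ is therefore not Lipschitz at $\tau_c$.

On the hypercubic lattice with $d\ge3$, the singular term is present for every initial site. To see this, write $(1+U)^{-1}=\frac12+\frac i2\tan(H\tau_c/2)$. The tangent is real and connects only opposite sublattices, so $g_c=1/2$. For the detector site, $\varphi_c=-1$ and $Z=4$. For every other site on the same sublattice, $\varphi_c=0$ and $Z=1$, independently of the distance. On the opposite sublattice, $\varphi_c$ is imaginary and $Z=-(1+\varphi_c)^2\ne0$.

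\section{Discussion}

In this work, we have determined the critical behavior of the total detection probability at the closing of the quasienergy gap. Up to the logarithms given above, its exponent is $d-1$ for $d\ge2$. One dimension is exceptional, with exponent $1/2$, because of a bound mode. This makes the near-dark-mode picture of Ref.~\cite{Chen} quantitative and also modifies it. The leading singularity comes from one mode, lies on the side $\tau<\tau_c$, and raises the detection probability.

The measured data are compatible with these results. Any finite sum of the $F_n$ is analytic in $\tau$, and Ref.~\cite{Chen} summed five terms at periods spaced by $1$~mm. At the peak, Eq.~\eqref{eq:rate} gives a mean detection step of $(1-|\mu_*|^2)^{-1}\sim16\xi^3/\pi^2$ for the bound mode. For $\xi=3$ and $\tau_c\simeq10.6$~mm, the asymptotic formulas suggest a peak about $0.15$~mm below $\tau_c$ and a lifetime of about $44$ measurements. These figures are only indicative, since $\xi=3$ is not large. They show that a test would need finer steps in $\tau$ and many more layers.

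Several questions remain. Equation~\eqref{eq:peak} locates a local maximum, and we have not determined the global one. When $a_+=a_-$ and $d\le2$, we have not identified the weaker singularity that remains. Degenerate band edges and lattices with several bands also lie outside our assumptions.

\section*{Methods}

Below, $c$ and $C$ are positive constants that may change between lines. We set $z=-e^{iy}$, so the unit disk corresponds to $\Im y>0$. We fix a small $\eta>0$ and take $|\delta|\ll\eta$.

\subsection*{Reduction to the band edges}

\textit{Local form---}With principal branches, define
\begin{equation}
S(u)=\begin{cases}\Gamma(1-d/2)\,u^{d/2-1},&d\text{ odd},\\
-(-u)^{d/2-1}\ln u/\Gamma(d/2),&d\text{ even}.\end{cases}
\end{equation}
We claim that, for $f=g$ or $N$ and complex $|y|\le2\eta$,
\begin{equation}\label{eq:local}
f=c_f+iA_f^+S(\delta+y)-iA_f^-S(\delta-y).
\end{equation}
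Here $c_f$ and $A_f^\pm$ are analytic in $(y,\delta)$. At the origin, $A_g^\pm=A_\pm$, $A_N^\pm=a_\pm A_\pm$, and $\Re c_g=1/2$.

The function $N+\psi(0)$ is the Brillouin-zone average of $\hat\psi/(1-e^{i\vartheta})$, with $\vartheta=\pi+y-\tau E(k)$. For $g$, replace $\hat\psi$ by $1$. On $-2\pi<\Re\vartheta<4\pi$,
\begin{equation}
\frac1{1-e^{i\vartheta}}=\frac12+\frac i\vartheta+\frac i{\vartheta-2\pi}+i\mathcal R(\vartheta),
\end{equation}
where $\mathcal R$ is analytic and real on the real axis. Moreover,
\begin{align*}
\vartheta&=(\delta+y)+\tau(W/2-E),\\
2\pi-\vartheta&=(\delta-y)+\tau(W/2+E).
\end{align*}
Each pole term therefore gives an integral
\[
\frac1\tau\int\frac{\rho_\pm(\omega)\,d\omega}{u+\omega},\qquad u=\frac{\delta\pm y}{\tau},
\]
where $\rho_\pm$ is the $\hat\psi$-weighted density of states at distance $\omega$ from the edge.

By the analytic Morse lemma and angular integration, $\rho_\pm=\omega^{d/2-1}b_\pm(\omega)$ on an interval $(0,\omega_0)$. The function $b_\pm$ is analytic, with $b_\pm(0)=a_\pm(m_\pm/2\pi)^{d/2}/\Gamma(d/2)$. The range $\omega>\omega_0$ contributes an analytic function of $u$, and so does the replacement of $b_\pm(\omega)$ by $b_\pm(-u)$. Finally,
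\[
\int_0^{\omega_0}\frac{\omega^{d/2-1}d\omega}{u+\omega}=\Gamma(d/2)\,S(u)+\text{analytic}.
\]
Rescaling $u$ gives Eq.~\eqref{eq:local}. For $f=g$ all coefficients in this calculation are real, which gives $\Re c_g(0,0)=1/2$.

\textit{Rest of the circle---}The part $|y|\ge\eta$ of the integral in Eq.~\eqref{eq:parseval} is analytic in $\delta$, whatever van Hove singularities it contains. Put $\theta=\tau\omega$ with $|\omega|\le(\pi-\eta)/\tau_c$. The phase $\tau(\omega-E)$ then stays away from $\pm2\pi$, so only the pole at zero matters. Hence $\tau g$ and $\tau N$ are each the sum of a $\tau$-independent function of $\omega$, finite almost everywhere, and an analytic function of $(\omega,\tau)$.

Since $|g|\ge1/2$ at $\tau_c$, the ratio $\varphi$ is analytic in $\tau$ in a fixed complex disk around $\tau_c$. There it is bounded by $C(1+|\varphi|_{\tau=\tau_c})$, which is square integrable in $\omega$. The same holds for the analytic continuation of $\varphi^*$, so the integral over $\omega$ is analytic. This range differs from $|y|\ge\eta$ by short intervals near $y=\pm\eta$, where Eq.~\eqref{eq:local} makes the integrand analytic. It thus suffices to study $|y|\le\eta$.

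\subsection*{Proof of Theorem \ref{th1}}

Let $p=\sqrt{\delta+y}$, $q=\sqrt{\delta-y}$, and $B_\pm=\sqrt{m_\pm/2\tau_c}$. Equation~\eqref{eq:local} gives
\begin{equation}\label{eq:pq}
\begin{aligned}
-ipq\,g&=B_+q-B_-p+O(|p|^2+|q|^2),\\
-ipq\,N&=a_+B_+q-a_-B_-p+O(|p|^2+|q|^2).
\end{aligned}
\end{equation}
Both $p$ and $q$ lie in the closed right half-plane, and $\Im p\,\Im q\le0$. The form $B_+q-B_-p$ therefore vanishes at $(p,q)\ne0$ only if $p,q>0$ and $p/q=B_+/B_-$. This requires $\delta>0$ and
\[
t\equiv\frac y\delta=t_0=\frac{m_+-m_-}{m_++m_-}.
\]
Fix $r>0$ with $|t_0|+2r<1$. By compactness on $|p|+|q|=1$, for small $\eta$,
\begin{equation}\label{eq:lower}
|pq\,g|\ge c\,(|p|+|q|),
\end{equation}
except when $\delta>0$ and $|t-t_0|<r$. Outside this disk, $g$ has no zeros and $\varphi$ is bounded.

\textit{Outside the disk---}The real points with $|y|\le2|\delta|$ that lie outside the disk contribute $O(|\delta|)$. For $2|\delta|\le|y|\le\eta$, set $b=|y|^{1/2}$ and $\sigma=\delta/|y|$. On the sides $y>0$ and $y<0$, $\varphi$ is an analytic function $\varphi_\pm(b,\sigma)$ on $[0,\sqrt\eta]\times[-\frac12,\frac12]$. From Eq.~\eqref{eq:pq},
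\begin{equation*}
\varphi_\pm(0,\sigma)=\frac{ia_+B_+\sqrt{1\mp\sigma}+a_-B_-\sqrt{1\pm\sigma}}{iB_+\sqrt{1\mp\sigma}+B_-\sqrt{1\pm\sigma}} .
\end{equation*}
Thus $I=|\varphi_+|^2+|\varphi_-|^2$ is even in $\sigma$ at $b=0$, and
\[
|I(b,\sigma)-I(b,0)|\le C(\sigma^2+b|\sigma|).
\]
The value $I(b,0)$ is the integrand at $\tau_c$. The change in the integral is at most
\[
C\int_{2|\delta|}^\eta\left(\frac{\delta^2}{y^2}+\frac{|\delta|}{\sqrt y}\right)dy=O(|\delta|).
\]
This proves the claims for $\delta\le0$.

\textit{Inside the disk---}Let $\lambda=\sqrt\delta$. The functions $\lambda g$ and $\lambda N$ are analytic in $(t,\lambda)$ for $|t-t_0|\le2r$ and small $\lambda$, with
\begin{equation*}
\begin{gathered}
\lambda g=ih(t)+\lambda c_g(0,0)+O(\lambda^2),\\
h(t)=\frac{B_+}{\sqrt{1+t}}-\frac{B_-}{\sqrt{1-t}} .
\end{gathered}
\end{equation*}
The only zero of $h$ is $t_0$. Both terms of $h$ have modulus $M$ there, where
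\[
M^2=\frac{m_++m_-}{4\tau_c},\qquad h'(t_0)=-\frac{M}{1-t_0^2}.
\]
Write $\beta=\Re c_g(0,0)$. By Rouch\'e's theorem, $g$ has exactly one zero $t_*=t_0+O(\lambda)$, and
\begin{equation}\label{eq:tstar}
\Im t_*=-\beta(1-t_0^2)\lambda/M+O(\lambda^2).
\end{equation}
It lies outside the unit circle in $z$, so it gives the eigenvalue $\mu_*$, with $-\ln|\mu_*|=-\delta\Im t_*$. Setting $\beta=1/2$ yields Eq.~\eqref{eq:rate}.

At this zero, $\lambda N=iM(a_+-a_-)+O(\lambda)$. Hence
\[
\varphi=\frac{R}{t-t_*}+f(t),\qquad |R|=(1-t_0^2)|a_+-a_-|+O(\lambda),
\]
where $f$ is analytic and bounded uniformly in $\lambda$. On the real interval $|t-t_0|\le r$, $f$ is uniformly Lipschitz and $\int dt/(t-t_*)$ is bounded, so the cross term in $\int|\varphi|^2dt$ is $O(1)$. The interval therefore contributes
\begin{multline}\label{eq:lorentz}
\frac\delta{2\pi}\left[\frac{\pi|R|^2}{|\Im t_*|}+O(1)\right]\\
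=\frac{(1-t_0^2)M}{2\beta}\,|a_+-a_-|^2\sqrt\delta+O(\delta).
\end{multline}
Since $(1-t_0^2)M\sqrt\delta=m_rv$, this proves Eq.~\eqref{eq:main}.

\textit{Eigenvector---}The overlap $\langle\psi|(1-U/\mu_*)^{-1}|0\rangle$ has the form \eqref{eq:local} with $a_\pm^*$ in place of $a_\pm$. It equals $iM(a_+-a_-)^*/\lambda+O(1)$. By Eq.~\eqref{eq:tstar},
\[
|\mu_*|^{-2}-1=(1-t_0^2)\lambda^3/M+O(\lambda^4).
\]
Equation~\eqref{eq:chi} now gives Eq.~\eqref{eq:weight}. The Fourier transform of $\chi$ is meromorphic in $k$. Its poles nearest the real axis solve $\tau(W/2\mp E)=-\delta(1\pm t_*)$. They lie near $k_\pm$, at distances $m_\pm v[1+o(1)]$ from the axis, which gives the localization lengths. \qed

\subsection*{Proof of Theorem \ref{th2}}

For the chain, the partial fractions of $1/(1-e^{i\vartheta})$ give the symmetric sums
\begin{equation}\label{eq:images}
\begin{gathered}
g=\tfrac12+i\sum_jR_0(\theta+2\pi j),\quad N=i\sum_jR_\xi(\theta+2\pi j),\\
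R_\xi(\omega)=\int\frac{dk}{2\pi}\frac{e^{ik\xi}}{\omega+s\cos k}=\frac{\zeta^\xi}{\sqrt{\omega^2-s^2}} .
\end{gathered}
\end{equation}
Here $\zeta=(\sqrt{\omega^2-s^2}-\omega)/s$, the root behaves as $\omega$ at infinity, and $|\zeta|\le1$. For real $\omega$, let $w(\omega)=|s^2-\omega^2|^{-1/2}$. Inside the band,
\[
iR_\xi=w\,e^{i\xi\arccos(-\omega/s)} .
\]
Outside it, $R_0=w\sgn\omega$ and $\zeta=-e^{-\operatorname{arccosh}(|\omega|/s)}\sgn\omega$.

(a) In the disk, $g(z)=\sum_{n\ge0}J_0(ns)z^n$ has real coefficients, and $g(1/\mu)=1-g(\mu)$. The nonzero eigenvalues are thus the nonzero zeros of $f=1-1/g$ in the disk. This function is continuous on the closed disk and equals $1$ at $\theta=\pm s$. We count its zeros for $s<\pi$ by the argument principle.

In the gap $s<\theta<2\pi-s$, $\Re g=1/2$ and $\Im g$ decreases from $+\infty$ to $-\infty$. Hence $f$ traverses the unit circle once counterclockwise. In the band $|\theta|<s$,
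\[
\Im g=\sum_{j\ge1}\left[w(2\pi j+\theta)-w(2\pi j-\theta)\right]
\]
has the sign of $-\theta$, and so does $\Im f$. This arc crosses the real axis only at $\theta=0$, where $f=(2-s)/(2+s)$. It adds one counterclockwise turn if $s>2$ and none if $s<2$.

There are therefore two zeros for $2<s<\pi$ and one for $s<2$. One of them is always $z=0$. The second is real by conjugation symmetry, and it vanishes exactly when $f'(0)=J_0(s)=0$.

(b) Put $\theta=l\pi+y$ and $\delta=l\pi-s=l\pi\epsilon_l$. Only the terms $j=0$ and $j=-l$ of Eq.~\eqref{eq:images} are singular near $y=0$, and the rest of the circle has no singularity. The boundary values of the other terms continue analytically in $(y,\delta)$. We recover Eq.~\eqref{eq:local} with $B_\pm=M=(2\pi l)^{-1/2}$ and $t_0=0$. The $l-1$ terms inside the band add $\sum_{j=1}^{l-1}w(l\pi-2\pi j)$ to $\Re c_g$, so that $\beta=\beta_l$. The derivation of Eq.~\eqref{eq:lorentz} and the estimates outside the disk used only the local form and $\beta>0$. They give Eq.~\eqref{eq:res}. \qed

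\subsection*{Proof of Theorem \ref{th3}}

(a) The out-of-band terms of $N$ tend to zero almost everywhere as $\xi\to\infty$. Their sum is dominated by the corresponding sum of $|R_1|$, which is bounded except near the band edges. There $g$ contains an imaginary term that diverges equally fast. That term cannot be canceled. The two edges coincide modulo $2\pi$ only at $\tau=l\tau_c$, and then one singular term is real and the other imaginary. By dominated convergence, the out-of-band part of $\varphi$ tends to zero in $L^2$.

There are finitely many in-band terms, each of modulus $w/|g|\le1$. A cross term between $j$ and $j'$ has phase $\xi\Phi(\theta)$, with $\Phi'=w(\theta+2\pi j)-w(\theta+2\pi j')$. This derivative vanishes at no more than one point. The cross terms therefore tend to zero by the Riemann--Lebesgue lemma, after changing variables to $\Phi$. The diagonal terms sum to the integral in Eq.~\eqref{eq:master}. The bound follows from $|g|^2\ge(\frac12+w)^2\ge2w$ and $\int_{-s}^sw\,d\omega=\pi$.

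(b) Let $s\le\pi$ be close to $\pi$. In the band $|\theta|<s$, each term with $j\ne0$ has $|\omega|\ge s+(s-|\theta|)$. It therefore satisfies $|\zeta|\le e^{-c\sqrt{s-|\theta|}}$. Also, $\sum_{j\ne0}|R_1|\le Cw(\theta)$ and $|g|\ge w(\theta)$. Consequently,
\[
\Big||\varphi|^2-\frac{w^2}{|g|^2}\Big|\le Ce^{-c\xi\sqrt{s-|\theta|}},
\]
and the band contributes $P_\infty(\tau)+O(\xi^{-2})$.

The integrand $w^2/|g|^2$ is at most one. It is analytic in $\delta$ for $|y|\ge\eta$, and analytic in $(b,\sigma)$ for $2\delta\le|y|\le\eta$, where it changes by $O(\sigma)$. Hence $P_\infty(\tau)-P_\infty(\tau_c)=O(\delta\ln\frac1\delta)$.

In the gap, $|\zeta|\le1$ gives $|N|\le C(|p|^{-1}+|q|^{-1})$ uniformly in $\xi$, also for complex $t$. By Eq.~\eqref{eq:lower} and Cauchy's estimates, all error terms leading to Eq.~\eqref{eq:lorentz} are then uniform in $\xi$. Only the residue changes. We have
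\[
\lambda N(t_*)=\lambda N(0)+O(\lambda)=-2i\nu_\xi Me^{-\kappa'\xi}+O(\lambda),
\]
where $\kappa'=\operatorname{arccosh}(\pi/s)=\kappa[1+O(\epsilon)]$. The gap therefore contributes $2\nu_\xi\kappa e^{-2\kappa\xi}+O(\epsilon)$, which proves Eq.~\eqref{eq:scaling}. \qed

\subsection*{Proof of Theorem \ref{th4}}

For $d\ge2$, Eq.~\eqref{eq:local} shows that $|\varphi|\le2|N|$ has at most logarithmic singularities in $|y|\le\eta$. The family $|\varphi|^2$ is uniformly integrable and converges almost everywhere as $\delta\to0$. This gives continuity.

(a) Let $\delta>0$, $L=\ln(1/\delta)$, and $y=\delta t$. We evaluate the integrand at the three detunings $j\delta$, $j=0,\pm1$. With $\ell(t)=\ln[(t-1)/(t+1)]$, continued from $\Im t>0$,
\[
\ln(j\delta-y)-\ln(j\delta+y)=j\ell(t)-i\pi .
\]
We write $Q(t)=1+\sum_j\big|\ln|t+j|\big|$ and $\Lambda=\ln(1/|y|)\ge1$. For $|t|\ge2$ and detunings in $[-\delta,\delta]$, Eq.~\eqref{eq:local} gives
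\begin{equation}\label{eq:der}
|\partial_\delta^ng|+|\partial_\delta^nN|\le C|y|^{-n},\qquad n=1,2 .
\end{equation}

\textit{Equal masses---}Let $A=A_\pm$ and take $\alpha=0$. At fixed $t\ne0,\pm1$,
\[
N/L\to iA(a_+-a_-),\qquad g\to g_j=g_0+ijA\ell(t),
\]
where $g_0=c_g(0,0)+\pi A$. For $|t|\le2$, $|\varphi|\le CLQ$. For $|t|\ge2$, Eq.~\eqref{eq:der} and $|N|\le C\Lambda\le CL$ bound the second difference of $|\varphi|^2$ by $CL^2/t^2$. Dominated convergence gives the first line of Eq.~\eqref{eq:2d}, with
\begin{equation}\label{eq:K}
\begin{aligned}
K&=\frac{A^2}{2\pi}\int_{-\infty}^\infty dt\sum_{j=\pm1}\left(|g_j|^{-2}-|g_0|^{-2}\right)\\
&=\frac{A^2}{2\pi}\int_{-\infty}^\infty dt\sum_{j=\pm1}\left|g_j^{-1}-g_0^{-1}\right|^2>0 .
\end{aligned}
\end{equation}
For the second equality, note that $0\le\Im\ell\le\pi$, so $\Re g_j\ge1/2$ in the upper half-plane. The function $g_1^{-1}+g_{-1}^{-1}-2g_0^{-1}$ is bounded and analytic there and decays as $t^{-2}$. Its integral vanishes.

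\textit{Unequal masses---}Choose $\alpha=(A_+a_+-A_-a_-)/(A_+-A_-)$. The two logarithms in $N-\alpha g$ then have the common coefficient
\[
D=A_\pm(a_\pm-\alpha)=-\frac{A_+A_-(a_+-a_-)}{A_+-A_-}.
\]
At fixed $t$, $g/L\to i(A_+-A_-)$ and $N-\alpha g\to n_0+ijD\ell(t)$, with $n_0$ constant. The second difference of $L^2|\varphi-\alpha|^2$ tends to $2|D\ell|^2/(A_+-A_-)^2$.

For $|t|\le2$, we have $|N-\alpha g|\le CQ$ and $cL\le|g|+CQ$. Hence $L|\varphi-\alpha|\le CQ^2$. For $|t|\ge2$, we have $|N-\alpha g|\le C$ and $|g|\ge c\Lambda$. By Eq.~\eqref{eq:der}, the second difference of $L^2|\varphi-\alpha|^2$ is at most
\[
CL^2/(\Lambda t)^2\le C(1+\ln|t|)^2/t^2 .
\]
Dominated convergence applies again. Since $\int\ell^2dt=0$ by contour integration, $\int|\ell|^2dt=2\int(\Im\ell)^2dt=4\pi^2$. Together with $A_\pm\propto m_\pm$, this gives the second line of Eq.~\eqref{eq:2d}.

(b) For $d\ge3$, the functions $X=iS(\delta+y)$ and $Y=-iS(\delta-y)$ are small. By Eq.~\eqref{eq:local}, $\varphi$ is analytic in $(y,\delta,X,Y)$. At the origin, its derivatives with respect to $X$ and $Y$ are $A_\pm(a_\pm-\varphi_c)/g_c$.

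Expand $|\varphi|^2$ in $y,\delta,X,X^*,Y,Y^*$. The sum of terms free of $Y$ and $Y^*$ has an analytic integral, as is seen by using $y+\delta$ as the integration variable. The same holds for the terms free of $X$ and $X^*$. The product $XY$ also has an analytic integral, because its contour can be moved into $\Im y>0$. Apart from these terms and the conjugate of $XY$, there remain
\begin{equation}\label{eq:mixed}
\frac{2A_+A_-}{|g_c|^2}\Re\left(ZXY^*\right)+T(y,\delta).
\end{equation}
Each term of $T$ contains one of $X,X^*$, one of $Y,Y^*$, and at least one further small factor. With $n_d=d-7/4$, it follows that $|T|\le C(|y|+|\delta|)^{n_d}$. For $|y|\ge2|\delta|$ and $n\le d$, likewise, $|\partial_\delta^nT|\le C|y|^{n_d-n}$.

In that region, expand $T$ in $\delta$ through order $d-1$. The coefficients are integrable at $y=0$, since $n_d-(d-1)>-1$. The remainder is at most $C|\delta|^d|y|^{-7/4}$ and integrates to $O(|\delta|^{d-3/4})$. On $|y|<2|\delta|$, both $T$ and its Taylor polynomial integrate to the same order. Thus $\int T\,dy$ is a polynomial of degree at most $d-1$ plus $O(|\delta|^{d-3/4})$.

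For the first term of Eq.~\eqref{eq:mixed}, we use the expansion of the polylogarithm at $1$ \cite{DLMF}. Up to a function analytic at $u=0$, $\Li_n(e^{iu})$ equals $\Gamma(1-n)(-iu)^{n-1}$ for noninteger $n$, and $-(iu)^{n-1}\ln(-iu)/(n-1)!$ for positive integer $n$. Therefore $X$ and $Y$ differ from $e^{\pm i\pi d/4}\Li_{d/2}(e^{i(y\pm\delta)})$ by analytic functions. Parseval's identity gives
\[
\int_{-\eta}^\eta\frac{dy}{2\pi}\,XY^*=i^d\Li_d(e^{2i\delta})+\text{analytic}.
\]
Inserting the singular part of $\Li_d$, with $\ln(-2i\delta)=\ln|2\delta|-\frac{i\pi}2\sgn\delta$, yields Eq.~\eqref{eq:3d}. \qed

\end{document}
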